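\documentclass[oneside]{amsart}

\usepackage[letterpaper,body={14.6cm,22.5cm}]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\gen}[1]{\left\langle #1 \right\rangle}

\begin{document}
\baselineskip 15pt

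\title[Class-preserving automorphisms and an assertion of Burnside]{Class-preserving automorphisms of finite groups and an assertion of Burnside}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a finite group and let $\Out_c(G)$ be its group of class-preserving outer automorphisms. Burnside asserted that $\Out_c(G)$ is abelian, and Sah found counterexamples. We show that the assertion becomes true, in a stronger form, when single elements are replaced by pairs. Let $\Out_n(G)$ be the group of outer automorphisms which agree with an inner automorphism on every $n$-tuple of elements. We prove the following: (i) $\Out_2(G)$ lies in the center of $\Out_c(G)$ for every finite group $G$. (ii) Every descending chain of finite abelian groups ending in $1$ occurs as the chain $\Out_c(G) \ge \Out_2(G) \ge \Out_3(G) \ge \cdots$. (iii) For $n \ge 3$, the group $\Out_n(G)$ is determined, by an explicit formula, by the character table of $G$. As an application, we show that $\Out_c(G)$ is nilpotent of class at most $3$ for every finite metabelian group $G$. For metabelian $p$-groups of class $c$, this replaces Sah's bound $c-1$ by an absolute constant.
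\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the structure of the group of class-preserving outer automorphisms of a finite group. An automorphism of a group $G$ is \emph{class-preserving} if it maps every element to a conjugate of itself. These automorphisms form a group $\Aut_c(G)$ containing the group $\Inn(G)$ of inner automorphisms, and we put $\Out_c(G) = \Aut_c(G)/\Inn(G)$.

In 1911 Burnside \cite[Note B]{wB11} asked whether $\Out_c(G)$ can be non-trivial for a finite group $G$, and asserted that it is always abelian. Two years later he answered the question with groups of order $p^6$ \cite{wB13}. These groups attain equality in the bound
\begin{equation}\label{bound}
|\Aut_c(G)| \le |\gamma_2(G)|^{d(G)},
\end{equation}
where $\gamma_2(G)$ is the commutator subgroup and $d(G)$ is the least number of generators of $G$. Yadav \cite{mY07, mY14} has studied how large $\Aut_c(G)$ can be, and has classified the $p$-groups of class at least $3$ for which equality holds in \eqref{bound}.

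Less is known about the structure of $\Out_c(G)$ than about its size. Burnside's assertion was disproved in 1968 by Sah \cite{cS68}, who constructed groups of order $p^{5m}$, $m \ge 3$, with $\Out_c(G)$ non-abelian. Sah also proved, using Schreier's conjecture, that $\Out_c(G)$ is solvable, and that it has class at most $c-1$ when $G$ is nilpotent of class $c$. We refer to \cite{bK13, mY11} for surveys. Two problems are left by these results. The first is to find how much of Burnside's assertion is true. The second is recorded in \cite[Problem 6.5]{mY11}.

\vspace{.1in}

\noindent{\bf Problem.} How large can the nilpotency class of $\Out_c(G)$ be, for a finite $p$-group $G$ of class $c > 2$?

\vspace{.1in}

We approach both through a natural filtration. For $n \ge 1$, let $\Aut_n(G)$ be the group of those automorphisms $\alpha$ of $G$ such that, for any $x_1, \ldots, x_n \in G$, there is some $u \in G$ with $\alpha(x_i) = ux_iu^{-1}$ for $1 \le i \le n$. Put $\Out_n(G) = \Aut_n(G)/\Inn(G)$. Then
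\begin{equation}\label{chain}
\Out_c(G) = \Out_1(G) \ge \Out_2(G) \ge \Out_3(G) \ge \cdots,
\end{equation}
and $\Out_n(G) = 1$ for $n \ge d(G)$. We call the elements of $\Aut_2(G)$ \emph{pair-preserving}. Such automorphisms were considered by B.~H.~Neumann \cite{bN81} and by Szechtman \cite{fS03}, who calls the elements of $\Aut_n(G)$ \emph{$(n+1)$-inner}. It is known from this work that each term of \eqref{chain} can be non-trivial.

Our main theorem says that Burnside's assertion fails only at the first term of the chain.

\begin{thma}
Let $G$ be a finite group. Then $\Out_2(G)$ is contained in the center of $\Out_c(G)$. In particular, $\Out_n(G)$ is abelian for all $n \ge 2$.
\end{thma}

The proof does not use the classification of finite simple groups. It does use finiteness, and it has to. Every permutation of an infinite set $\Omega$ induces on the finitary symmetric group $G$ of $\Omega$ an automorphism lying in all the groups $\Aut_n(G)$. For this $G$, which is Passman's example in \cite{cS68}, no $\Out_n(G)$ is even solvable.

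The next result shows that commutativity is the only restriction on the chain $\Out_2(G) \ge \Out_3(G) \ge \cdots$.

\begin{thmb}
Let $A_1 \ge A_2 \ge \cdots \ge A_k = 1$ be a chain of finite abelian groups. Then there is a finite nilpotent group $G$ of class $2$ and an isomorphism $\Out_c(G) \to A_1$ which maps $\Out_n(G)$ onto $A_n$ for $1 \le n \le k$. If $A_1$ is a $p$-group, then $G$ can be chosen to be a $p$-group.
\end{thmb}

Thus, for each $n \ge 2$, a finite group occurs as $\Out_n(G)$ for some finite group $G$ if and only if it is abelian.

By Theorem A, the group $\Out_c(G)$ is a central extension of the permutation group which it induces on the conjugacy classes of pairs. So Theorem A gives information about all class-preserving automorphisms, and we use it to attack the Problem.

\begin{thmc}
Let $G$ be a finite metabelian group. Then $\Out_c(G)$ is nilpotent of class at most $3$. More generally, if $G$ is finite and $G/\Z_k(G)$ is metabelian, where $\Z_k(G)$ is the $k$-th center of $G$, then $\Out_c(G)$ is nilpotent of class at most $k+3$.
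\end{thmc}

Notice that $G$ is not assumed to be nilpotent. Class $2$ does occur for metabelian $p$-groups (Example \ref{sah}), so the best absolute bound for metabelian groups is $2$ or $3$. We have not been able to decide which, and the Problem remains open for $p$-groups of arbitrary derived length.

Finally we compute the groups $\Out_n(G)$ for $n \ge 3$. Class-preserving automorphisms are exactly the automorphisms which act trivially on the character table. Nevertheless the character table knows these groups. Let $\mathcal T$ be the set of all triples $(\chi, \psi, \theta)$ of irreducible complex characters of $G$ such that $\theta$ is a constituent of $\chi\psi$. An \emph{$n$-path} is a sequence $\pi = (\chi_1, \ldots, \chi_n; \theta_1, \ldots, \theta_n)$ of irreducible characters such that $\theta_1 = \chi_1$ and $(\theta_{i-1}, \chi_i, \theta_i) \in \mathcal T$ for $2 \le i \le n$. A function $j : \mathcal T \to \CC^{\times}$ assigns to $\pi$ the \emph{weight}
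\[
w_j(\pi) = \prod_{i=2}^{n} j(\theta_{i-1}, \chi_i, \theta_i).
\]
We say that $j$ is \emph{$n$-coherent} if the weight of an $n$-path depends only on $\theta_n$ and the multiset $\{\chi_1, \ldots, \chi_n\}$. The $n$-coherent functions form a group under multiplication. This group contains the \emph{trivial} functions
\begin{equation}\label{trivial}
j(\chi, \psi, \theta) = t(\chi)\,t(\psi)\,t(\theta)^{-1}, \qquad t : \Irr(G) \to \CC^{\times}.
\end{equation}
Let $\mathcal H_n(G)$ be the group of $n$-coherent functions modulo the trivial ones.

\begin{thmd}
Let $G$ be a finite group and $n \ge 3$. Then $\Out_n(G) \cong \mathcal H_n(G)$. In particular, if two finite groups $G$ and $H$ have the same character table, then $\Out_n(G) \cong \Out_n(H)$ for all $n \ge 3$.
\end{thmd}

The formula uses only the set $\mathcal T$, and not the multiplicities. It may be compared with the theorem of M\"uger \cite{mM04}, which recovers the center of a compact group from the same set.

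Our main tool is the element $(a \otimes a)\Delta(a)^{-1}$ attached to a unit $a$ of $\CC G$ which normalizes $G$. This construction is not new. Guillot and Kassel \cite{GK10} used it to embed $\Out_c(G)$ in the group of classes of invariant Drinfeld twists of $\CC G$; see also Davydov \cite{aD10}. Guillot and Kassel also observed that the latter group is abelian when all products of two irreducible characters are multiplicity free. What we add is that $\Aut_n(G)$ is characterized by a centrality property of the $n$-fold analogue of this element (Proposition \ref{key}). We prove everything that we need about twists.

The paper is arranged as follows. Section 2 fixes the notation, and Section 3 collects standard facts about group algebras. The key proposition and Theorem A are proved in Section 4. Section 5 deals with groups of class $2$; there we prove Theorem B, and show that $\Out_2(G)=1$ for the $p$-groups attaining equality in \eqref{bound}. Metabelian groups and Theorem C are treated in Section 6. Theorem D is proved in Section 7.

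\section{Notation}

From now on $G$ is a finite group. Maps are written on the left, and $[x, y] = xyx^{-1}y^{-1}$. Conjugation by $u$ means the map $x \mapsto uxu^{-1}$. We write $\Z(G)$, $\Phi(G)$ and $\gamma_i(G)$ for the center, the Frattini subgroup and the terms of the lower central series of $G$, and $[x, G]$ for the set $\{[x, g] \mid g \in G\}$. The center and the group of units of a ring $R$ are denoted by $\Z(R)$ and $R^{\times}$.

Let $A = \CC G$ be the complex group algebra and $\varepsilon : A \to \CC$ the augmentation. The set of irreducible characters of $G$ is $\Irr(G)$, and $1$ also denotes the trivial character. For $\chi \in \Irr(G)$, let $V_\chi$ be a module affording $\chi$ and let $e_\chi \in \Z(A)$ be the corresponding primitive central idempotent.

We identify the tensor power $A^{\otimes n}$ with the group algebra of the direct power $G^n$. The algebra homomorphism $\Delta_n : A \to A^{\otimes n}$ is defined by $\Delta_n(g) = g \otimes \cdots \otimes g$ for $g \in G$, and $\Delta = \Delta_2$. We write $B_n$ for the centralizer of $\Delta_n(A)$ in $A^{\otimes n}$. An element of $A^{\otimes n}$ is called \emph{symmetric} if it is fixed by all permutations of the tensor factors. Every element of $\Delta_n(A)$ is symmetric. For irreducible characters $\chi_1, \ldots, \chi_n, \theta$ we put
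\[
e(\chi_1, \ldots, \chi_n; \theta) = (e_{\chi_1} \otimes \cdots \otimes e_{\chi_n})\,\Delta_n(e_\theta).
\]

Finally, $N$ denotes the group of all $a \in A^{\times}$ such that $aGa^{-1} = G$. For $a \in N$, the automorphism $g \mapsto aga^{-1}$ of $G$ is denoted by $\alpha_a$.

\section{Preliminary results}

The three lemmas of this section are well known. We include the short proofs.

\begin{lemma}\label{grouplike}
If $b \in A$ is non-zero and $\Delta(b) = b \otimes b$, then $b \in G$.
\end{lemma}
\begin{proof}
Write $b = \sum_g b_g g$. Comparing coefficients gives $b_g^2 = b_g$, and $b_gb_h = 0$ for $g \ne h$. So one coefficient is $1$ and the others are $0$.
\end{proof}

\begin{lemma}\label{normalizer}
The map $a \mapsto \alpha_a$ is a homomorphism of $N$ onto $\Aut_c(G)$ with kernel $\Z(A)^{\times}$. The inverse image of $\Inn(G)$ is $G\Z(A)^{\times}$.
\end{lemma}
\begin{proof}
If $a \in N$, then $\chi(aga^{-1}) = \chi(g)$ for all $\chi \in \Irr(G)$, so $\alpha_a$ is class-preserving. Conversely, the linear extension to $A$ of a class-preserving automorphism fixes every class sum, and hence every $e_\chi$. It therefore induces an automorphism of each matrix algebra $Ae_\chi$. All these automorphisms are inner, so the extension is conjugation by a unit of $A$. The remaining statements are clear.
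\end{proof}

We need two descriptions of the algebra $B_n$, one by conjugacy classes and one by characters.

\begin{lemma}\label{centralizer}
The following statements hold for every $n \ge 1$:

{\rm (i)} The sums of the orbits of $G$, acting on $G^n$ by simultaneous conjugation, form a basis of $B_n$.

{\rm (ii)} The element $e(\chi_1, \ldots, \chi_n; \theta)$ is non-zero if and only if $\theta$ is a constituent of $\chi_1 \cdots \chi_n$. The non-zero elements of this form are orthogonal idempotents with sum $1$, and they form a basis of $\Z(B_n)$.
\end{lemma}
\begin{proof}
Statement (i) is immediate from the definition of $B_n$. The algebra $A^{\otimes n}$ is the direct product of the algebras $\End_{\CC}(V_{\chi_1} \otimes \cdots \otimes V_{\chi_n})$. Hence $B_n$ is the direct product of the algebras $\End_G(V_{\chi_1} \otimes \cdots \otimes V_{\chi_n})$. The center of such a factor has as a basis the projections onto the isotypic components of the $G$-module $V_{\chi_1} \otimes \cdots \otimes V_{\chi_n}$. These projections are the non-zero elements $e(\chi_1, \ldots, \chi_n; \theta)$, which proves (ii).
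\end{proof}

\section{Key results and proof of Theorem A}

For $a \in N$ and $n \ge 1$, define
\[
J_n(a) = a^{\otimes n}\,\Delta_n(a)^{-1} \in (A^{\otimes n})^{\times}.
\]
Notice that $J_n(a)$ is symmetric.

\begin{prop}\label{key}
The following statements hold for every $n \ge 1$:

{\rm (i)} $J_n$ is a homomorphism of $N$ into $B_n^{\times}$.

{\rm (ii)} The kernel of $J_2$ is $G$.

{\rm (iii)} For $a \in N$, we have $\alpha_a \in \Aut_n(G)$ if and only if $J_n(a) \in \Z(B_n)$.
\end{prop}
\begin{proof}
Conjugation by $a^{\otimes n}$ and conjugation by $\Delta_n(a)$ both send $\Delta_n(g)$ to $\Delta_n(\alpha_a(g))$ for every $g \in G$. Hence $J_n(a)$ centralizes $\Delta_n(G)$, that is, $J_n(a) \in B_n^{\times}$. For $a, b \in N$ we now get
\[
J_n(ab) = a^{\otimes n}\, J_n(b)\, \Delta_n(a)^{-1} = a^{\otimes n}\,\Delta_n(a)^{-1} J_n(b) = J_n(a)J_n(b),
\]
since $J_n(b)$ commutes with $\Delta_n(a)$. This proves (i). Statement (ii) follows from Lemma \ref{grouplike}.

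Conjugation by $a^{\otimes n}$ acts on $G^n$ by applying $\alpha_a$ to each coordinate. By definition, $\alpha_a$ lies in $\Aut_n(G)$ if and only if this action fixes every orbit of $G$ on $G^n$. By Lemma \ref{centralizer}(i), this happens if and only if $a^{\otimes n}$ centralizes $B_n$. But $\Delta_n(a)$ always centralizes $B_n$. So the condition is that $J_n(a)$ centralizes $B_n$. Since $J_n(a) \in B_n$, statement (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\alpha \in \Aut_2(G)$ and $\beta \in \Aut_c(G)$. By Lemma \ref{normalizer} there are $a, b \in N$ with $\alpha = \alpha_a$ and $\beta = \alpha_b$. By Proposition \ref{key} we have $J_2(a) \in \Z(B_2)$ and $J_2(b) \in B_2$. Therefore
\[
J_2([a, b]) = [J_2(a), J_2(b)] = 1.
\]
Hence $[a, b] \in G$ by Proposition \ref{key}(ii). So $[\alpha, \beta] = \alpha_{[a,b]}$ is an inner automorphism of $G$.
\end{proof}

\section{Groups of class $2$}

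In this section we prove Theorem B. We first solve the corresponding problem for homomorphisms of abelian groups, and then pass to a group of class $2$. The use of linear algebra to produce elements of $\Aut_n(G)$ is in the spirit of \cite{fS03}.

Write the given groups $A_1 \ge \cdots \ge A_k = 0$ additively. We may assume that $k \ge 2$, by repeating the last term. Let $e \ge 2$ be a multiple of the exponent of $A_1$, chosen to be a power of $p$ if $A_1$ is a $p$-group, and put $R = \mathbb Z/e\mathbb Z$. Let $X$ be the free $R$-module with basis $x_1, \ldots, x_k$, and let $W$ be the free $R$-module with basis
\[
w_{m,b,i} \qquad (2 \le m \le k, \quad b \in A_{m-1}, \quad 1 \le i \le m).
\]
A homomorphism $f : X \to W$ is the same thing as a family of coordinate functions $f_{m,b,i} \in \Hom(X, R)$. Define a homomorphism $\rho : \Hom(X, W) \to A_1$ by
\[
\rho(f) = \sum_{m=2}^{k}\; \sum_{b \in A_{m-1}}\; \sum_{i=1}^{m} f_{m,b,i}(x_i)\, b.
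\]
The terms with $m = 2$ show that $\rho$ is onto. Let $U$ be its kernel. Let $U_n$ be the set of those $f \in \Hom(X, W)$ which agree with some element of $U$ on each subgroup of $X$ generated by $n$ elements.

\begin{lemma}\label{linear}
We have $U_n = \rho^{-1}(A_n)$ for $1 \le n \le k$.
\end{lemma}
\begin{proof}
For a subgroup $S$ of $X$, let $A(S)$ be the image under $\rho$ of the group of homomorphisms vanishing on $S$. A homomorphism $f$ agrees on $S$ with an element of $U$ if and only if $\rho(f) \in A(S)$. So we must show that the intersection of the groups $A(S)$, taken over all $n$-generator subgroups $S$, is $A_n$.

Let $I_m(S)$ be the ideal of $R$ generated by the elements $\varphi(x_i)$, where $i \le m$ and $\varphi \in \Hom(X, R)$ vanishes on $S$. The coordinate functions of $f$ can be chosen independently, so
\begin{equation}\label{AS}
A(S) = \sum_{m=2}^{k} I_m(S)\,A_{m-1}.
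\end{equation}

Suppose that $S$ is generated by $n$ elements and that $m > n$. We claim that $I_m(S) = R$. Otherwise $I_m(S) \subseteq qR$ for some prime $q$ dividing $e$. Then every $\varphi$ vanishing on $S$ vanishes on $(e/q)x_i$ for $i \le m$. Homomorphisms to $R$ separate the elements of $X/S$, so these $m$ elements lie in $S$. They generate an elementary abelian group of order $q^m$, which an abelian group with $n$ generators cannot contain. This proves the claim, and \eqref{AS} gives $A(S) \ge A_n$.

For $S = \gen{x_1, \ldots, x_n}$ we also have $I_m(S) = 0$ whenever $m \le n$. Hence $A(S) = A_n$ for this subgroup, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $Y = U \oplus R$ and $C = W \oplus X$. Define a bilinear map $Y \times X \to C$ by
\[
(u, r) \cdot x = (u(x), rx).
\]
Let $G$ be the set $Y \times X \times C$ with the multiplication
\[
(y, x, z)(y', x', z') = (y + y',\; x + x',\; z + z' + y \cdot x').
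\]
This is a group of class $2$, and it is a $p$-group if $e$ is a power of $p$. Conjugation by $(y_0, x_0, z_0)$ is the map
\begin{equation}\label{inner}
(y, x, z) \mapsto (y,\; x,\; z + y_0 \cdot x - y \cdot x_0).
\end{equation}
For $f \in \Hom(X, W)$, let $\beta_f$ be the automorphism $(y, x, z) \mapsto (y, x, z + (f(x), 0))$. The map $f \mapsto \beta_f$ is a homomorphism.

We first show that every $\alpha \in \Aut_c(G)$ is congruent to some $\beta_f$ modulo $\Inn(G)$. Since $\alpha$ acts trivially on the central subgroup $C$ and on $G/C$, it has the form
\[
\alpha(y, x, z) = (y,\; x,\; z + g(x) + h(y))
\]
with $g \in \Hom(X, C)$ and $h \in \Hom(Y, C)$. By \eqref{inner} we have $g(x) \in Y \cdot x$ and $h(y) \in y \cdot X$ for all $x$ and $y$. In particular $h(0, 1) = (0, 1) \cdot x_0$ for some $x_0 \in X$. After multiplying $\alpha$ by an inner automorphism, we may assume that $h(0, 1) = 0$. Let $u \in U$. Then $h(u, 0) = (u(x), 0)$ and $h(u, 1) = (u(x'), x')$ for some $x, x' \in X$. These two elements are equal, so $x' = 0$ and $h(u, 0) = 0$. Thus $h = 0$.

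Now write $g = (f, f')$ with $f \in \Hom(X, W)$ and $f' \in \Hom(X, X)$. Then $f'(x) \in Rx$ for all $x$. Applying this to $x_1, \ldots, x_k$ and to their sum, we see that $f'$ is multiplication by some $r \in R$. Composing $\alpha$ with the map \eqref{inner} for $y_0 = (0, -r)$ and $x_0 = 0$, we obtain $\beta_f$, as required.

If $\beta_f \in \Aut_n(G)$, then \eqref{inner}, applied to $n$ elements of the form $(0, x, 0)$, shows that $f \in U_n$. Conversely, let $f \in U_n$, and let $n$ elements of $G$ be given. Choose $u \in U$ agreeing with $f$ on their $X$-components. Then $\beta_f$ agrees on these elements with the map \eqref{inner} for $y_0 = (u, 0)$ and $x_0 = 0$. So $\beta_f \in \Aut_n(G)$ if and only if $f \in U_n$. In the same way, $\beta_f$ is inner if and only if $f \in U$.

Hence $f \mapsto \beta_f$ induces an isomorphism of $U_1/U$ onto $\Out_c(G)$ which carries $U_n/U$ onto $\Out_n(G)$. The theorem now follows from Lemma \ref{linear}.
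\end{proof}

It is natural to ask what the chain \eqref{chain} looks like for the $p$-groups with the largest possible number of class-preserving automorphisms. It turns out to stop at once.

\begin{prop}
Let $G$ be a finite $p$-group for which equality holds in \eqref{bound}. Then $\Out_2(G) = 1$.
\end{prop}
\begin{proof}
We use two facts about such groups from \cite{mY14}. The first is that $[x, G] = \gamma_2(G)$ for all $x \in G - \Phi(G)$ (see Section 1 there). The second is that $d(G) = 2$ if the class of $G$ is at least $3$ \cite[Theorem D(i)]{mY14}. By the second fact we may assume that $G$ has class $2$.

Let $p^s$ be the common exponent of $\gamma_2(G)$ and $G/\Z(G)$, and let $\mu$ be a linear character of $\gamma_2(G)$ of order $p^s$. Every non-trivial element of $G/\Z(G)$ is represented by some $x^{p^i}$ with $x \notin \Phi(G)$ and $i < s$. The set $[x^{p^i}, G] = \gamma_2(G)^{p^i}$ is not contained in the kernel of $\mu$. So the pairing $(u, x) \mapsto \mu([u, x])$ on $G/\Z(G)$ is non-degenerate.

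Let $\alpha \in \Aut_2(G)$. Then $f(x) = \alpha(x)x^{-1}$ defines a homomorphism of $G/\Z(G)$ into $\gamma_2(G)$. By non-degeneracy we may multiply $\alpha$ by an inner automorphism so that $\mu \circ f = 1$. Let $x \in G$, and let $\lambda$ be any linear character of $\gamma_2(G)$. Again by non-degeneracy, there is $x' \in G$ such that $\lambda([u, x]) = \mu([u, x'])$ for all $u \in G$. Choose $u$ with $f(x) = [u, x]$ and $f(x') = [u, x']$. Then $\lambda(f(x)) = \mu(f(x')) = 1$. Since $\lambda$ and $x$ are arbitrary, $\alpha = 1$.
\end{proof}

\section{Metabelian groups}

The idea of this section is that, in a metabelian group, taking commutators turns class-preserving automorphisms into pair-preserving ones. For $x \in G$, let $S_x$ be the stabilizer of $x$ in $\Aut_c(G)$. By the definition of $\Aut_c(G)$,
\begin{equation}\label{onto}
\text{the natural map $S_x \to \Out_c(G)$ is onto for every $x \in G$.}
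\end{equation}

\begin{lemma}\label{commute}
If $G$ is metabelian, then $\gamma_2(\Aut_c(G))$ acts trivially on $\gamma_2(G)$.
\end{lemma}
\begin{proof}
Put $M = \gamma_2(G)$, and write $g \cdot m = gmg^{-1}$ for $g \in G$ and $m \in M$. This action factors through the abelian group $G/M$. A class-preserving automorphism $\alpha$ acts trivially on $G/M$, and so $\alpha(g \cdot m) = g \cdot \alpha(m)$. Let $\alpha, \beta \in \Aut_c(G)$ and $m \in M$. Choose $u, v \in G$ with $\alpha(m) = u \cdot m$ and $\beta(m) = v \cdot m$. Then
\[
\alpha\beta(m) = v \cdot \alpha(m) = vu \cdot m = uv \cdot m = u \cdot \beta(m) = \beta\alpha(m).
\]
So $\Aut_c(G)$ induces an abelian group of automorphisms of $M$.
\end{proof}

\begin{prop}\label{gamma3}
If $G$ is metabelian, then $\gamma_3(\Out_c(G)) \le \Out_2(G)$.
\end{prop}
\begin{proof}
Put $M = \gamma_2(G)$. Let $\bar\alpha \in \Out_c(G)$ and $\bar\delta \in \gamma_2(\Out_c(G))$, and let $x, y \in G$. It suffices to show that $\bar\alpha^{-1}\bar\delta^{-1}\bar\alpha\bar\delta$ has a representative which fixes both $x$ and $y$.

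By \eqref{onto}, we can represent $\bar\delta$ by some $\delta \in \gamma_2(S_x)$. By Lemma \ref{commute}, $\delta$ is the identity on $M$. For $g \in G$, write $\delta(g) = m_g\,g$ with $m_g \in M$. Then $m_x = 1$. Using \eqref{onto} again, we represent $\bar\alpha$ by an automorphism $\alpha$ which fixes $m_y$. Write $\alpha(g) = n_g\,g$ with $n_g \in M$. For every $g \in G$ we have
\[
\alpha\delta(g) = \alpha(m_g)\,n_g\,g \qquad \text{and} \qquad \delta\alpha(g) = n_g\,m_g\,g.
\]
Since $M$ is abelian, these elements are equal whenever $\alpha$ fixes $m_g$. This is so for $g = x$ and for $g = y$. Hence $\alpha^{-1}\delta^{-1}\alpha\delta$ fixes $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem C]
We use induction on $k$. If $k = 0$, then $G$ is metabelian. By Proposition \ref{gamma3} and Theorem A,
\[
\gamma_3(\Out_c(G)) \le \Out_2(G) \le \Z(\Out_c(G)),
\]
and therefore $\gamma_4(\Out_c(G)) = 1$.

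Let $k > 0$. By induction, $\Out_c(G/\Z(G))$ is nilpotent of class at most $k + 2$. So it is enough to show that the kernel of the natural map $\Out_c(G) \to \Out_c(G/\Z(G))$ is central. An element of this kernel has a representative of the form $\delta(g) = f(g)g$ with $f \in \Hom(G, \Z(G))$. Let $\alpha \in \Aut_c(G)$. Then $\alpha$ fixes $\Z(G)$ elementwise, and $f(\alpha(g)) = f(g)$ because $f$ is constant on conjugacy classes. Hence $\alpha\delta(g) = f(g)\alpha(g) = \delta\alpha(g)$ for all $g \in G$, which completes the proof.
\end{proof}

The constant $3$ in Theorem C cannot be replaced by $1$. The existence of non-abelian $\Out_c(G)$ for groups of order $p^{5m}$ is due to Sah \cite{cS68}. For the reader's convenience, we check directly a metabelian example of this order.

\begin{example}\label{sah}
Let $F$ be the field of order $p^m$, where $m \ge 3$. Let $R = F \oplus F\tau \oplus F\tau^2$ be the ring in which $\tau^3 = 0$ and $\tau b = b^p\tau$ for $b \in F$, and let $I = R\tau$ be its radical. A non-zero element $r$ of $R$ is a unit multiple of some $\tau^i$ on either side. Hence $rR = I^i$ and $rI = Ir$. Put $H = 1 + I$, and let $G$ be the set $R \times H$ with the multiplication
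\[
(r, h)(r', h') = (r + hr',\; hh').
\]
Then $|G| = p^{5m}$. The group $G$ is metabelian, since $\gamma_2(G)$ lies in the abelian subgroup $I \times (1 + I^2)$.

For $s \in H$, put $\beta_s(r, h) = (rs^{-1}, h)$. Then $s \mapsto \beta_s$ is a homomorphism of $H$ into $\Aut(G)$. We claim that each $\beta_s$ is class-preserving. If $h \notin 1 + I^2$, then $(1 - h)R = I$. So $rs^{-1} = r + (1 - h)r'$ for some $r' \in R$, and $(r', 1)$ conjugates $(r, h)$ to $\beta_s(r, h)$. If $h \in 1 + I^2$, then $h$ is central in $H$. Since $rI = Ir$, there is $h' \in H$ with $h'r = rs^{-1}$, and $(0, h')$ conjugates $(r, h)$ to $\beta_s(r, h)$. This proves the claim.

If $\beta_s$ is inner, then right multiplication by $s^{-1}$ on $R$ is a left multiplication, and so $s \in \Z(R)$. Now take $b \in F$ with $b^p \ne b$. The element $[1 + \tau, 1 + b\tau] = 1 + (b^p - b)\tau^2$ does not commute with $F$, because $m \ge 3$. Hence $\Out_c(G)$ is non-abelian.
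\end{example}

\section{Character tables and proof of Theorem D}

By Lemma \ref{centralizer}(ii), the formula
\begin{equation}\label{jJ}
J = \sum_{(\chi, \psi, \theta) \in \mathcal T} j(\chi, \psi, \theta)\, e(\chi, \psi; \theta)
\end{equation}
identifies the group of all functions $j : \mathcal T \to \CC^{\times}$ with $\Z(B_2)^{\times}$. Throughout this section $j$ and $J$ are related in this way. Define elements $J^{(n)} \in A^{\otimes n}$ by
\begin{equation}\label{Jn}
J^{(1)} = 1, \qquad J^{(n)} = (J^{(n-1)} \otimes 1)\cdot(\Delta_{n-1} \otimes \id)(J) \quad (n \ge 2).
\end{equation}
Thus $J^{(2)} = J$. We first translate coherence into a property of these elements.

\begin{lemma}\label{coherent}
Let $n \ge 2$. Then the following statements hold:

{\rm (i)} $j$ is $n$-coherent if and only if $J^{(n)}$ is a symmetric element of $\Z(B_n)$.

{\rm (ii)} If $j$ is $(n+1)$-coherent, then it is $n$-coherent.

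{\rm (iii)} If $J = J_2(a)$ for some $a \in N$, then $J^{(n)} = J_n(a)$.
\end{lemma}
\begin{proof}
For an arbitrary sequence $\pi = (\chi_1, \ldots, \chi_n; \theta_1, \ldots, \theta_n)$ of irreducible characters, put
\[
E_\pi = (e_{\chi_1} \otimes \cdots \otimes e_{\chi_n}) \prod_{i=1}^{n} \bigl(\Delta_i(e_{\theta_i}) \otimes 1^{\otimes (n-i)}\bigr).
\]
All the factors which occur in such products commute with one another, since $\Delta_i(e_\theta) \otimes 1^{\otimes(l-i)}$ lies in $B_l$ whenever $i \le l$. Hence the $E_\pi$ are orthogonal idempotents with sum $1$. The image of $E_\pi$ in $V_{\chi_1} \otimes \cdots \otimes V_{\chi_n}$ is obtained by taking the $\theta_1$-isotypic component of $V_{\chi_1}$, tensoring with $V_{\chi_2}$, taking the $\theta_2$-isotypic component, and so on. Therefore $E_\pi \ne 0$ if and only if $\pi$ is an $n$-path.

We have $(\Delta_{n-1} \otimes \id)(e(\chi, \psi; \theta)) = (\Delta_{n-1}(e_\chi) \otimes e_\psi)\Delta_n(e_\theta)$. So, for an $n$-path $\pi$,
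\[
(\Delta_{n-1} \otimes \id)(J)\,E_\pi = j(\theta_{n-1}, \chi_n, \theta_n)\,E_\pi.
\]
By \eqref{Jn} and induction it follows that
\[
J^{(n)} = \sum_{\pi} w_j(\pi)\,E_\pi,
\]
where $\pi$ runs over the $n$-paths. On the other hand, $e(\chi_1, \ldots, \chi_n; \theta)$ is the sum of the $E_\pi$ over the $n$-paths with the given $\chi_1, \ldots, \chi_n$ and with $\theta_n = \theta$. By Lemma \ref{centralizer}(ii), the element $J^{(n)}$ therefore lies in $\Z(B_n)$ if and only if $w_j(\pi)$ depends only on $\theta_n$ and the sequence $(\chi_1, \ldots, \chi_n)$. A permutation of the tensor factors acts on $e(\chi_1, \ldots, \chi_n; \theta)$ by permuting the $\chi_i$. So such an element $J^{(n)}$ is symmetric if and only if the weight does not depend on the order of the $\chi_i$. This proves (i).

An $n$-path extends to an $(n+1)$-path by putting $\chi_{n+1} = 1$ and $\theta_{n+1} = \theta_n$. This multiplies its weight by $j(\theta_n, 1, \theta_n)$, which depends only on $\theta_n$. Hence (ii) holds. Finally, (iii) follows by induction from
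\[
(J_{n-1}(a) \otimes 1)\,(\Delta_{n-1}(a) \otimes a)\,\Delta_n(a)^{-1} = a^{\otimes n}\Delta_n(a)^{-1}. \qedhere
\]
\end{proof}

The next result constructs an automorphism from a coherent function. It is a case of the uniqueness of symmetric fibre functors on the category of representations of $G$ (see \cite{DM82, GK10}). We give a direct proof, using the standard device of twisting the multiplication of functions on $G$.

\begin{prop}\label{exists}
If $j$ is $3$-coherent, then $J = J_2(a)$ for some $a \in N$.
\end{prop}
\begin{proof}
By Lemma \ref{coherent}, both $J$ and $J^{(3)}$ are symmetric. Define a multiplication on the dual space $A^*$ by
\[
(f * g)(x) = (f \otimes g)(J\Delta(x)) \qquad (f, g \in A^*,\; x \in A).
\]
It is commutative, since $J$ and $\Delta(x)$ are symmetric. By \eqref{Jn},
\[
((f * g) * h)(x) = (f \otimes g \otimes h)\bigl(J^{(3)}\Delta_3(x)\bigr).
\]
The right hand side is symmetric in $f$, $g$ and $h$. So $(f * g) * h = (g * h) * f = f * (g * h)$, and the multiplication is associative.

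Put $c = j(1, 1, 1)$. For $\chi \in \Irr(G)$, the $3$-paths $(1, 1, \chi; 1, 1, \chi)$ and $(\chi, 1, 1; \chi, \chi, \chi)$ have the same weight. That is, $c\,j(1, \chi, \chi) = j(\chi, 1, \chi)^2$. Since $j(1, \chi, \chi) = j(\chi, 1, \chi)$, we get $j(1, \chi, \chi) = c$. Hence
\[
(\varepsilon \otimes \id)(J) = \sum_{\chi} j(1, \chi, \chi)\,e_\chi = c,
\]
and $c^{-1}\varepsilon$ is an identity element for $*$.

Thus $A^*$ is a non-zero finite dimensional commutative associative $\CC$-algebra with identity. So it has an algebra homomorphism onto $\CC$. Like any linear form on $A^*$, this homomorphism is evaluation at some $a \in A$. The conditions that it be multiplicative and send $c^{-1}\varepsilon$ to $1$ read
\begin{equation}\label{aa}
J\Delta(a) = a \otimes a \qquad \text{and} \qquad \varepsilon(a) = c.
\end{equation}

We show that $a$ is a unit. Let $\chi \in \Irr(G)$, and let $v \in V_\chi \otimes V_\chi^*$ correspond to the identity map of $V_\chi$. Since $v$ is fixed by $G$, equation \eqref{aa} gives
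\[
(a \otimes a)v = J\Delta(a)v = c\,j(\chi, \bar\chi, 1)\,v.
\]
The scalar on the right is non-zero, so $v$ lies in $aV_\chi \otimes V_\chi^*$. This forces $aV_\chi = V_\chi$. As $\chi$ is arbitrary, $a \in A^{\times}$.

Finally, let $g \in G$ and $b = aga^{-1}$. Using \eqref{aa} and the fact that $J \in B_2$, we get
\[
b \otimes b = (a \otimes a)\,\Delta(g)\,(a \otimes a)^{-1} = J\,\Delta(b)\,J^{-1} = \Delta(b).
\]
So $b \in G$ by Lemma \ref{grouplike}. Hence $a \in N$, and $J = J_2(a)$ by \eqref{aa}.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $n \ge 3$, and let $N_n$ be the inverse image of $\Aut_n(G)$ in $N$. If $a \in N_n$, then $\alpha_a \in \Aut_2(G)$. So $J = J_2(a)$ lies in $\Z(B_2)^{\times}$ by Proposition \ref{key}, and corresponds to a function $j_a$ by \eqref{jJ}. By Lemma \ref{coherent}(iii) and Proposition \ref{key}(iii), the element $J^{(n)} = J_n(a)$ is symmetric and lies in $\Z(B_n)$. Hence $j_a$ is $n$-coherent by Lemma \ref{coherent}(i). By Proposition \ref{key}, the map $a \mapsto j_a$ is a homomorphism of $N_n$ into the group of $n$-coherent functions, and its kernel is $G$.

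This homomorphism is onto. Indeed, an $n$-coherent function $j$ is $3$-coherent by Lemma \ref{coherent}(ii). So $J = J_2(a)$ for some $a \in N$ by Proposition \ref{exists}. Then $J_n(a) = J^{(n)}$ lies in $\Z(B_n)$ by Lemma \ref{coherent}, and therefore $a \in N_n$ by Proposition \ref{key}(iii).

If $a = \sum_\chi t(\chi)e_\chi$ is a central unit of $A$, then $j_a$ is the function \eqref{trivial}. So $\Z(A)^{\times}$ is mapped onto the group of trivial functions. Using Lemma \ref{normalizer}, we conclude that
\[
\Out_n(G) \cong N_n/G\Z(A)^{\times} \cong \mathcal H_n(G).
\]
The last assertion of the theorem follows, because the character table determines the set $\mathcal T$.
\end{proof}

\end{document}
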